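\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\inv}{inv}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\eps}{\varepsilon}

\title{Inversion monotonicity in\\ principal permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that for every pattern $p$ containing $231$, $312$ or $321$ there is a constant $c>0$ such that, whenever $k\le cn^2$, there are at least as many $p$-avoiders with $k$ inversions of length $n+1$ as of length $n$. For an infinite family of patterns that begin with their minimum and end with their maximum, we prove the inequality for every $k$ once $n$ is large. Claesson, Jel\'inek and Steingr\'imsson conjectured it for all nonidentity patterns. Our results give the first range of quadratic order for any nontrivial pattern, and the first nontrivial patterns with at most finitely many exceptions. Lastly, we show that $\Av(1324,1342)$ is inversion monotone, solving a problem of Claesson, Linusson, Ulfarsson and Verkama.
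\end{abstract}

\tableofcontents

\section{Introduction}

For a collection $B$ of patterns, write $\Av_n^k(B)$ for the set of $B$-avoiding permutations that have length $n$ and $k$ inversions, and $\av_n^k(B)$ for its size. This paper is about the inequality
\begin{equation}\label{eq:mono}
  \av_n^k(B)\le\av_{n+1}^k(B).
\end{equation}
A collection, or a single pattern, is \emph{inversion monotone} if \eqref{eq:mono} holds for all $n$ and $k$. Claesson, Jel\'inek and Steingr\'imsson \cite{CJS} came to this property while bounding the Stanley--Wilf limit of $1324$, and proposed that it is nearly universal.

\begin{conjecture}[Conjecture 20 in \cite{CJS}]\label{conj}
  Every nonidentity pattern is inversion monotone.
\end{conjecture}

One of the maps $\pi\mapsto1\oplus\pi$ and $\pi\mapsto\pi\oplus1$ proves \eqref{eq:mono} unless the pattern has the form $1\oplus q\oplus1$. Patterns of this form are called \emph{nontrivial}, and for them \eqref{eq:mono} is known only when $k$ is very small. For fixed $k$, the number $\av_n^k(p)$ is eventually a polynomial in $n$ \cite[Section~4]{CJS}. For $p=1324$, Linusson and Verkama \cite{LV} proved \eqref{eq:mono} when $k\le2n-7$, and Meng \cite{Meng} extended this range by a term of order $\sqrt n$. Claesson, Linusson, Ulfarsson and Verkama \cite{CLUV} found the first nontrivial inversion monotone collections, among them $\{1324,231\}$ and $\{1324,2314,3214,4213\}$. Since $k$ ranges up to $\binom n2$, the results for single patterns cover a vanishing proportion of the possible values.

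\paragraph{Quadratically many inversions}

A permutation is \emph{Fibonacci} if it is a direct sum of copies of $1$ and $21$, or equivalently, if it avoids $231$, $312$ and $321$. Our first result (Theorem~\ref{thm:low}) proves Conjecture~\ref{conj} for a positive proportion of all $k$, for every pattern that is not Fibonacci.

\begin{theorem*}
  If $p$ is not Fibonacci, then there is a constant $c>0$ such that
  \[
    \av_n^k(p)\le\av_{n+1}^k(p)\quad\text{for all $n$ and all $k\le cn^2$.}
  \]
\end{theorem*}

Of the $(m-2)!$ nontrivial patterns of length $m$, fewer than $2^m$ are Fibonacci. The shortest nontrivial patterns covered are $13425$, $14235$ and $14325$.

The proof uses no enumeration of $\Av(p)$. The left-to-right minima of a permutation lie on a lattice path, and further minima may be placed anywhere on this path without creating $p$. This lets us trade one minimum for two while preserving the number of inversions. If the opposite trade were about as plentiful, we could use it to release many entries, and spend them more profitably in the middle of the permutation. This would produce more members of $\Av_n^k(p)$ than there are. The idea of iterating a local exchange to control a ratio goes back to Kesten \cite{Kesten}, and was brought to pattern avoidance by Atapour and Madras \cite{AM}. The difficulty here is that the number of inversions must stay exactly $k$.

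\paragraph{Any number of inversions}

When $p$ begins with a long identity pattern, we can remove the restriction on $k$ (Theorem~\ref{thm:all}). Let $L(p)$ denote the Stanley--Wilf limit of $p$.

\begin{theorem*}
  Let $b$ be sufficiently large. Suppose that $p$ begins with $12\cdots b$, has a component of length at least $b^4$, and satisfies $L(p)\le b^{10}$. Then $\av_n^k(p)\le\av_{n+1}^k(p)$ for all but finitely many pairs $(n,k)$.
\end{theorem*}

A layered pattern has $L(p)\le4|p|^2$ \cite{CJS}. The theorem therefore applies to the nontrivial pattern $\id_b\oplus\id_{b^4}^{\rev}\oplus1$ for every large $b$.

\paragraph{A pair of length-four patterns}

The first open problem in \cite{CLUV} asks for a pattern $p\in S_4$ such that $\{1324,p\}$ is inversion monotone. We solve it with a short injection (Theorem~\ref{thm:pair}).

\begin{theorem*}
  The collection $\{1324,1342\}$ is inversion monotone.
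\end{theorem*}

\paragraph{Outline}

Section~\ref{sec:prelim} sets up the counting tools, and Section~\ref{sec:rim} describes the path of minima. The three theorems are proved in Sections~\ref{sec:low}, \ref{sec:all} and~\ref{sec:pair}. Section~\ref{sec:end} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

We identify $\pi\in S_n$ with its set of \emph{entries} $(i,\pi_i)$ in the plane, and a set of entries with its pattern when convenient. The \emph{components} of $\pi$ are its indecomposable summands with respect to the direct sum $\oplus$. The increasing and decreasing permutations of length $n$ are $\id_n$ and $\id_n^{\rev}$.

\paragraph{Degrees and growth rates}

The \emph{degree} of an entry $(i,\pi_i)$ is the number of inversions containing it, and its \emph{displacement} is $|\pi_i-i|$. If $s$ entries lie to its southwest, its degree is
\begin{equation}\label{eq:deg}
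  i+\pi_i-2-2s\ge|\pi_i-i|.
\end{equation}
Deleting a set of entries destroys at least half as many inversions as the sum of their degrees. We also use the Diaconis--Graham inequalities \cite{DG}
\begin{equation}\label{eq:DG}
  \inv(\pi)\le\sum_i|\pi_i-i|\le2\inv(\pi).
\end{equation}

Marcus and Tardos \cite{MT} proved that an $N\times N$ zero-one matrix avoiding a fixed permutation matrix has $O(N)$ ones. Consequently, for nonempty $B$, the number $\av_j(B)$ of $B$-avoiders of length $j$ is at most $C_B^j$ for some $C_B\ge1$. If $\Av(B)$ is closed under direct sums or under skew sums, then $\av_j(B)$ is supermultiplicative. In that case $L=\lim\av_j(B)^{1/j}$ exists and $\av_j(B)\le L^j$ for all $j$. This applies to every single pattern \cite{Arratia}.

\paragraph{Counting alterations}

Suppose that every member of a set $\mathcal X$ can be altered in at least $G$ ways into a member of $\mathcal Y$. Suppose also that, given the result, there are at most $F$ possibilities for the original member together with the alteration. Then $|\mathcal X|\le(F/G)|\mathcal Y|$. We say that the alteration \emph{costs} $F$. Recording a bounded number of integer parameters of polynomial size costs $n^{O(1)}$, and we do so freely.

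For $S\ge z\ge1$, the number of $z$-element sets of nonnegative integers with sum at most $S$ is at most
\begin{equation}\label{eq:sets}
  \frac1{z!}\binom{\lfloor S\rfloor+z}{z}\le\left(\frac{15S}{z^2}\right)^z.
\end{equation}
The right side increases with $z$ as long as $z\le\sqrt S$.

\paragraph{Cuts}

A \emph{cut} of $\pi\in S_n$ is an integer $a$ with $0\le a\le n$. Let $\pi^{\le a}$ and $\pi^{>a}$ consist of the entries in $[1,a]^2$ and $(a,n]^2$, respectively. The remaining entries \emph{cross} $a$. Equally many of them lie to the northwest and to the southeast; call this number $m_a$. Let $S_a$ be the total displacement of the $2m_a$ crossing entries, and put
\[
  \gamma_a=(m_a^2S_a)^{1/4}.
\]
An entry of displacement $x$ crosses exactly $x$ cuts. Since positions and values are distinct, $S_a\ge2m_a^2$, and hence
\begin{equation}\label{eq:gamma}
  m_a\le\gamma_a\le\sqrt{S_a}\le\sqrt{2\inv(\pi)}.
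\end{equation}
The \emph{square} between cuts $a\le a'$ consists of the entries in $(a,a']^2$. Given any cuts $0=a_0<\dots<a_s=n$, a permutation is determined by the entries crossing them and the patterns of the squares between consecutive cuts.

\begin{lemma}\label{lem:cut}
  Fix $a$ and $g\ge1$. Among the permutations in $\Av(B)$ with $\gamma_a\le g$, there are at most $e^{O(g)}C_B^{2g}$ possibilities for the set of entries crossing $a$. The implied constant is absolute.
\end{lemma}

\begin{proof}
  Suppose that $m_a=m$, where $1\le m\le g$. The distances from $a$ of the positions and values of the crossing entries form four $m$-element sets, each with sum at most $g^4/m^2$. By \eqref{eq:sets}, each set has at most $(15g^4/m^4)^m=e^{O(g)}$ possibilities. The pattern of the crossing entries has at most $C_B^{2m}$.
\end{proof}

The next lemma finds entries that are cheap to delete.

\begin{lemma}\label{lem:box}
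  For every $\delta>0$ there is a constant $C=C(B,\delta)$ with the following property. If $X$ is a set of at least $\delta N$ entries of $\pi\in\Av(B)$, all in $[1,N]^2$, and $1\le u\le N/C$, then some box of side at most $Cu$ contains $u$ entries of $X$. Deleting them costs $|\pi|^2e^{O(u)}$, where the implied constant depends on $B$ and $\delta$.
\end{lemma}

\begin{proof}
  Divide $[1,N]^2$ into boxes of side $s\le N$. The matrix recording the nonempty boxes avoids $B$, so there are $O(N/s)$ of them. One of them contains $\Omega(\delta s)$ entries of $X$, and we take $s$ proportional to $u$. To undo the deletion, specify the box, the rows and columns used in it, and the pattern of the $u$ entries.
\end{proof}

\section{The rim}\label{sec:rim}

In this section, every pattern in $B$ begins with $1$ and has length at least two. A \emph{minimum} always means a left-to-right minimum.

Let $\pi\in S_n$ have $J\ge1$ minima, and let $\sigma$ be the pattern of the other $N=n-J$ entries. Represent a minimum by the lattice point $(x,y)$, where $x$ nonminima lie to its left and $y$ nonminima lie below it. The \emph{level} of a lattice point is $x+y$. A minimum of level $E$ has degree $E+J-1$, and
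\begin{equation}\label{eq:energy}
  \inv(\pi)=\inv(\sigma)+\sum_{i=1}^J(x_i+y_i)+\binom J2,
\end{equation}
where $(x_1,y_1),\dots,(x_J,y_J)$ represent the minima from left to right. Here
\begin{equation}\label{eq:chain}
  \begin{gathered}
    0\le x_1\le\dots\le x_J\le N,\qquad N\ge y_1\ge\dots\ge y_J\ge0,\\
    \text{and every entry of $\sigma$ is strictly northeast of some $(x_i,y_i)$.}
  \end{gathered}
\end{equation}
Conversely, any $\sigma$ and any points satisfying \eqref{eq:chain} describe a unique permutation.

The \emph{corners} are the points $(x_i,y_i)$ that are minimal in the product order. The union of their northeast quadrants is bounded by a lattice path from $(0,N)$ to $(N,0)$, which we call the \emph{rim}. All minima lie on the rim, and every multiset of rim points that includes each corner satisfies \eqref{eq:chain}. We set aside one minimum at each corner and call all other minima \emph{spare}. Thus spare minima can be added at any rim points, or removed, without changing $\sigma$ or the rim.

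\begin{lemma}\label{lem:rim}
  Add spare minima to $\pi$, and consider an occurrence of a pattern that begins with $1$. An added minimum can only be the first entry of the occurrence, and it can then be replaced by a minimum of $\pi$ of no greater level. In particular, adding spare minima preserves $B$-avoidance.
\end{lemma}

\begin{proof}
  Every entry of the occurrence but the first is a nonminimum. Every rim point is weakly northeast of a corner, and the minimum at this corner is southwest of all nonminima that are northeast of the rim point.
\end{proof}

Let $E_0$ be the lowest level on the rim. It is attained at a corner. The level is $N$ at the start of the rim and changes by one at each step, so every level $E\in[E_0,N]$ occurs. We call the first rim point of level $E$ the \emph{site} $E$.

To locate the lowest part of the rim, let $h=h(\pi)$ be the least positive integer such that $[1,h]^2$ contains at least $h/10$ entries.

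\begin{lemma}\label{lem:h}
  Suppose that $\inv(\pi)\le k$.
  \begin{enumerate}[(a)]
    \item We have $J\le\sqrt{2k}+1$, $h\le2\sqrt k+3$ and $E_0+J\le2h$.
    \item If $h\ge100$, then at least $h/20$ entries in $[1,h]^2$ have degree between $h/4$ and $2h$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The bound on $J$ follows from \eqref{eq:energy}. By minimality, $[1,h]^2$ contains fewer than $h/10+2$ entries. Hence $0.9h-2\le m_h\le\sqrt k$. The same box contains a minimum, whose degree is at least $E_0+J-1$ and at most $2h-2$. This proves (a). At least $h/20$ entries of $[1,h]^2$ lie outside $[1,\lfloor h/2\rfloor]^2$. By \eqref{eq:deg}, their degrees are at most $2h$ and at least $h/2-h/5-3\ge h/4$.
\end{proof}

Our alterations will rarely produce the right length and number of inversions at once. The rim allows us to correct both at polynomial cost.

\begin{definition}
  Fix $n$ and $k$. A permutation $\tau$ is \emph{repairable} if it can be written as $\alpha\oplus\omega$, with either part possibly empty, so that $\alpha\oplus\id_j\oplus\omega$ avoids $B$ for all $j\ge0$, and
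  \[
    0\le k-\inv(\tau)\le(n-|\tau|)\,n/2.
  \]
\end{definition}

\begin{lemma}\label{lem:repair}
  If $n$ is large and $k\le n^2/400$, then there are at most $n^{O(1)}\av_n^k(B)$ repairable permutations.
\end{lemma}

\begin{proof}
  Put $X=k-\inv(\tau)$ and $j=\lfloor2X/n\rfloor$, so that $j\le n-|\tau|$ and $j\le n/200$. Insert an identity permutation between $\alpha$ and $\omega$ to reach length $n-j$, and let $J$, $N$ and $E_0$ refer to the result. For $(j+1)E_0\le Z\le(j+1)N$, add $j+1$ spare minima at sites that sum to $Z$ and are as equal as possible. Then delete one minimum of level $E_0$. The length is now $n$, and by \eqref{eq:energy} the number of inversions has grown by
  \[
    Z-E_0+jJ+\binom j2.
  \]
  Lemma~\ref{lem:h} gives $E_0+J\le n/5+6$. The smallest value of this expression is therefore at most $jn/2\le X$, and the largest is at least $(j+1)(N-E_0)\ge(j+1)n/2>X$. Some $Z$ thus gives a member of $\Av_n^k(B)$. To recover $\tau$, it suffices to know the deleted entry, $j$, $Z$, and the position and length of the inserted identity.
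\end{proof}

\section{Quadratically many inversions}\label{sec:low}

We prove the first theorem of the introduction in a slightly more general form. Recall that a pattern not beginning with $1$ is trivially inversion monotone.

\begin{theorem}\label{thm:low}
  Let $B$ be a finite nonempty collection of non-Fibonacci patterns, each beginning with $1$. There is a constant $c>0$ such that $\av_n^k(B)\le\av_{n+1}^k(B)$ whenever $k\le cn^2$.
\end{theorem}

Let $r$ be the greatest length of a pattern in $B$. The proof uses a large integer $M$, chosen in Lemma~\ref{lem:few}, and we set
\[
  \Lambda=8M^3\quad\text{and}\quad H=\lceil\Lambda\sqrt k\rceil.
\]
The constant $c$ is chosen last. The case $k=0$ is trivial, so we assume that $1\le k\le cn^2$. We may then take $n$ as large, and $H/n$ as small, as we wish. Implied constants in this section depend only on $B$, and in particular not on $M$.

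\subsection{Two ways to add an entry}

\paragraph{Runs}

Call a nonminimum \emph{late} if at least $4H$ nonminima precede it. A \emph{run} is a maximal sequence of consecutive late entries, each of which is a component by itself. A run is \emph{long} if it has at least $r$ entries. Lengthening such a run is the operation behind the stabilization results in \cite{CJS,CLUV}.

\begin{lemma}\label{lem:runs}
  Let $m\ge1$. The number of permutations with exactly $m$ long runs is at least $1+\frac{m-1}{n+1}$ times as large in $\Av_{n+1}^k(B)$ as in $\Av_n^k(B)$.
\end{lemma}

\begin{proof}
  Changing the lengths of the long runs, while keeping them at least $r$, preserves $B$-avoidance, the number of inversions and the other runs. This divides the permutations into classes. A class has $\binom{f+m-1}{m-1}$ members whose long runs have total length $mr+f$. Increasing $f$ by one multiplies this number by $1+\frac{m-1}{f+1}$.
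\end{proof}

\paragraph{Splits}

Let $\pi\in\Av_n^k(B)$ have $J$ minima, and let $E\in[E_0,H]$. A \emph{split at $E$} removes a spare minimum from the site $2E+J$ and adds two at the site $E$. These sites exist, since $2H+J\le3H\le N$. By \eqref{eq:energy} and Lemma~\ref{lem:rim}, the result lies in $\Av_{n+1}^k(B)$. Define
\begin{align*}
  \phi(\pi)&=|\{E\in[E_0,H]:\text{the site $2E+J$ holds a spare minimum}\}|,\\
  \psi(\pi)&=|\{E\in[E_0,H]:\text{the site $E$ holds at least two spare minima}\}|.
\end{align*}
We call $\pi$ \emph{splittable} if $\phi(\pi)\ge\frac65(\psi(\pi)+1)$.

\begin{lemma}\label{lem:split}
  The number of permutations in $\Av_{n+1}^k(B)$ with at most one long run is at least $\frac65$ times the number of splittable permutations in $\Av_n^k(B)$ with at most one long run.
\end{lemma}

\begin{proof}
  A late entry is a component of $\pi$ if and only if it is a component of $\sigma$ and lies northeast of all minima. If it is a component of $\sigma$, it is automatically northeast of every minimum of level at most $3H$. Hence a split does not change the runs.

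  Give each split of $\pi$ the weight $1/(\psi(\pi)+1)$. A splittable permutation sends out weight at least $\frac65$. A permutation $\pi'$ is the result of at most $\psi(\pi')$ splits, and $\psi(\pi')\le\psi(\pi)+1$ for each of them. So $\pi'$ receives weight at most one.
\end{proof}

These two operations account for nearly all permutations.

\begin{proposition}\label{prop:exceptions}
  If $k>n/(4r)$, then at most $n^{-2}\av_n^k(B)$ members of $\Av_n^k(B)$ have at most one long run and are not splittable.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
  At most $2k$ entries have positive degree, and at most $4H+J$ entries are not late. A permutation with no long run therefore has $n\le r(2k+4H+J+1)$. This is impossible if $k\le n/(4r)$, and then Lemma~\ref{lem:runs} suffices. Otherwise, Lemmas~\ref{lem:runs} and~\ref{lem:split} and Proposition~\ref{prop:exceptions} give
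  \[
    \av_{n+1}^k(B)\ge\left(1+\frac1{n+1}\right)\left(1-\frac1{n^2}\right)\av_n^k(B)\ge\av_n^k(B).\qedhere
  \]
\end{proof}

The rest of the section proves Proposition~\ref{prop:exceptions}, so assume that $k>n/(4r)$.

\subsection{Live intervals}

Let $p\in B$ have components $p^{(1)},p^{(2)},\dots$, and let $\pi\in\Av(B)$. The \emph{index} of $p$ at the cut $a$ is the least $i$ such that $\pi^{\le a}$ avoids $p^{(1)}\oplus\dots\oplus p^{(i)}$. We call this pattern the \emph{active prefix} of $p$, and $p^{(i)}$ its \emph{active component}. The index weakly increases with $a$.

An interval $[a,a']$ of cuts is \emph{steady} if all indices are constant on it. Let $Q$ be its set of active components. Since $\pi^{\le a}$ contains $p^{(1)}\oplus\dots\oplus p^{(i-1)}$, the square between $a$ and $a'$ avoids $Q$, and $\pi^{>a'}$ avoids $p^{(i)}\oplus p^{(i+1)}\oplus\cdots$. An indecomposable pattern that occurs in a direct sum occurs in one summand. Hence
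\begin{equation}\label{eq:insert}
  \alpha\oplus\beta\oplus\pi^{>a'}\in\Av(B)\quad\text{if $\alpha$ avoids all active prefixes and $\beta\in\Av(Q)$.}
\end{equation}
A steady interval is \emph{live} if every member of $Q$ has length at least three. In that case $\Av(Q)$ is closed under direct sums and contains all Fibonacci permutations, so its growth rate $L$ satisfies $1.6<L\le C_B$. If a steady interval is not live, its square is increasing.

Call $\pi\in\Av_n^k(B)$ \emph{regular} if it has a live interval of length at least $\eps n$ with no entry of a long run between its ends.

\begin{lemma}\label{lem:regular}
  For some $\eps>0$ depending only on $B$, at most $n^{-3}\av_n^k(B)$ members of $\Av_n^k(B)$ have at most one long run and are not regular.
\end{lemma}

\begin{proof}
  All Fibonacci permutations of length $\lfloor n/(4r)\rfloor$ are repairable. Lemma~\ref{lem:repair} thus gives $\av_n^k(B)\ge e^{n/(10r)}$.

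  Let $\pi$ be one of the permutations to be counted. Cut it at $0$ and $n$, at both ends of its long run if it has one, and at $a-1$ and $a$ whenever an index changes between them. There are $O(1)$ cuts. Each square between consecutive cuts is increasing or has side less than $\eps n$. By \eqref{eq:gamma} and Lemma~\ref{lem:cut}, there are at most $n^{O(1)}e^{O(\sqrt k+\eps n)}$ such permutations. This is less than $e^{n/(20r)}$ when $\eps$ and $c$ are small.
\end{proof}

For each regular permutation, fix an interval as in the definition. Call the cuts in its middle third \emph{central}. Call a cut $a$ \emph{cheap} if $\gamma_a\le g_0$, where $g_0=\lceil\eta\log n\rceil$.

\subsection{Many cheap cuts}

\begin{lemma}\label{lem:many}
  For some $\eta>0$ depending only on $B$, there are at most $n^{-3}\av_n^k(B)$ regular permutations in which at least a quarter of the central cuts are cheap.
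\end{lemma}

\begin{proof}
  Let $t$ be a large constant. Choose $t$ cheap central cuts $a_1<\dots<a_t$, which can be done in at least $n^{t-1}$ ways. Delete the at most $2tg_0$ entries crossing them, and insert $\id_r$ as a direct summand at each. The result $\tau$ avoids $B$ by \eqref{eq:insert}, and would still do so if the first inserted block were longer.

  We bound the cost. Record the stretch of $\tau$ from the first inserted block to the last, and consider the strings of $r$ consecutive singleton components in it. The corresponding entries of $\pi$ are late or are minima, and they include no such string. Therefore each string contains an inserted entry, or two neighbours that were not neighbours in $\pi$, or an entry that formed an inversion with a deleted entry. The deleted entries have displacement at most $g_0^4$, so an entry of the last kind has its position or its value within $g_0^4$ of some $a_i$. There are thus only $O(tg_0^4)$ candidates for each inserted block. The location of the $i$-th block determines $a_i$ up to $2tg_0+1$ possibilities, and Lemma~\ref{lem:cut} accounts for the deleted entries. For large $n$ the total cost is $n^{O(1)+O(\eta t)}$, with implied constants independent of $t$ and $\eta$.

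  Most entries of $\tau$ have degree at most $n/4$. Use Lemma~\ref{lem:box} to delete $u=8tg_0+2rt$ of them, again at cost $n^{O(1)+O(\eta t)}$. The length is now at most $n-u+rt$, and we have lost at most $2tg_0n+un/4=(u-rt)n/2$ inversions. The result is therefore repairable. By Lemma~\ref{lem:repair}, the number of permutations in question is at most
  \[
    n^{-t+O(1)+O(\eta t)}\av_n^k(B).
  \]
  Choose $\eta$ small and then $t$ large.
\end{proof}

\subsection{Few cheap cuts}

Let $\pi$ be regular, with fewer than a quarter of its central cuts cheap. We first find a piece of $\pi$ that holds many inversions compared with the cost of cutting it out.

\begin{lemma}\label{lem:window}
  There are an integer $g$ with $g_0\le g\le\sqrt{2k}$ and a live interval $[a,a']$ with $a\ge\eps n/6$ and $\gamma_a,\gamma_{a'}\le2g$ such that the following holds. If $W$ is the set of entries in neither $\pi^{\le a}$ nor $\pi^{>a'}$, and $\Delta$ is the number of inversions involving $W$, then
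  \[
    \Lambda g\le|W|\le6\Lambda g\quad\text{and}\quad2(Mg)^2\le\Delta\le9gn.
  \]
\end{lemma}

\begin{proof}
  Call a set of $\Lambda g$ consecutive cuts \emph{$g$-heavy} if at least half of them have $\gamma\ge g$. By averaging, there is a $g_0$-heavy set of central cuts. Given a $g$-heavy set, consider the $2\Lambda g$ cuts immediately to its left, and the $2\Lambda g$ cuts immediately to its right. If one of these sets is $2g$-heavy, move to it and double $g$. By \eqref{eq:gamma} we always have $g\le\sqrt{2k}$. The process therefore stops, and it never looks further than $O(\Lambda\sqrt k)<\eps n/6$ from where it started.

  We end with a $g$-heavy set flanked by cuts $a<a'$ such that $\gamma_a,\gamma_{a'}<2g$ and $\Lambda g\le a'-a\le5\Lambda g$. At most $8g$ entries cross $a$ or $a'$. This gives the bounds on $|W|$, as well as $\Delta\le8gn+(5\Lambda g)^2\le9gn$.

  Every entry crossing a cut $i\in[a,a']$ belongs to $W$, and the total displacement of $W$ is at most $2\Delta$. Hence $S_i\le2\Delta$, and $m_i\ge g^2/\sqrt{2\Delta}$ whenever $\gamma_i\ge g$. It follows that
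  \[
    2\Delta\ge\sum_{i=a}^{a'}2m_i\ge\frac{\Lambda g^3}{\sqrt{2\Delta}},
  \]
  which gives $\Delta\ge2(Mg)^2$.
\end{proof}

Fix such a choice for each $\pi$, and call $(g,Q)$ the \emph{type} of $\pi$, where $Q$ is the set of active components on $[a,a']$. There are $O(n)$ types. From now on we fix one, write $L$ for the growth rate of $\Av(Q)$, and put
\[
  R=Mg.
\]
The next lemma says that $W$ can supply $R^2$ inversions almost for free, and that it can give or take entries at the rate $L$ per entry.

\begin{lemma}\label{lem:exchange}
  Let $\mathcal T$ be a set of permutations $\pi'$ of length $n+d$ with
  \[
    k-gn\le\inv(\pi')\le k+R^2.
  \]
  Suppose that each $\pi'$ arises from some $\pi$ of type $(g,Q)$ by adding or removing spare minima of level at most $3H$, and then possibly deleting entries of $\pi$ in $[1,h(\pi)]^2$. Suppose further that at most $R$ entries are added or removed in all. Then
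  \[
    |\mathcal T|\le n^{O(1)}e^{O(M^{1/4}g)}L^d\av_n^k(B).
  \]
\end{lemma}

\begin{proof}
  Choose $\ell_0$, depending only on $Q$ and $\Lambda$, such that $\av_{\ell_0}(Q)\ge L^{\ell_0}e^{-\ell_0/\Lambda}$. Take direct sums of members of $\Av(Q)$ of length $\ell_0$, and pad them with an identity. For every $\ell\ge0$, this gives a set $\mathcal F_\ell$ of at least $L^{\ell-\ell_0}e^{-\ell/\Lambda}$ members of $\Av(Q)$ of length $\ell$, each with at most $\ell_0\ell$ inversions.

  For each $\pi'$, fix a permutation $\pi$ from which it arises. At the price of a factor $n$, assume that $w=|W|$ is the same for all of them. All changes take place inside $\pi^{\le a}$, because $a\ge\eps n/6$. Let $\alpha=(\pi')^{\le a+d}$ be what becomes of $\pi^{\le a}$. By Lemma~\ref{lem:rim}, $\alpha$ still avoids all active prefixes. Put $\ell=w-d-22g$, so that $0\le\ell\le7\Lambda g$, and for $\beta\in\mathcal F_\ell$ let
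  \[
    \tau=\alpha\oplus\beta\oplus\pi^{>a'}.
  \]

  We claim that $\tau$ is repairable. It avoids $B$ by \eqref{eq:insert}, also after an identity is inserted next to $\beta$, and $|\tau|=n-22g$. Within $W$, the altered entries form inversions only with the at most $4g$ entries crossing $a$. The number $\Delta'$ of inversions of $\pi'$ involving $W$ thus satisfies $|\Delta'-\Delta|\le4gR\le R^2/2$. Since
  \[
    k-\inv(\tau)=k-\inv(\pi')+\Delta'-\inv(\beta),
  \]
  Lemma~\ref{lem:window} gives
  \[
    R^2/2-7\ell_0\Lambda g\le k-\inv(\tau)\le11gn.
  \]
  The left side is positive for large $n$, because $g\ge\eta\log n$. This proves the claim.

  The displacement of an entry of $W$ differs by at most $R$ between $\pi$ and $\pi'$. The cuts $a+d$ and $a'+d$ of $\pi'$ therefore have $\gamma^4\le(2g)^4+2(2g)^3R=O(Mg^4)$. To recover $\pi'$ and $\beta$ from $\tau$, we need these two cuts, the entries crossing them, and the pattern of the square between them. That pattern avoids $Q$ and has length at most $w$. Lemmas~\ref{lem:cut} and~\ref{lem:repair} now yield
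  \[
    |\mathcal T|\,|\mathcal F_\ell|\le n^{O(1)}e^{O(M^{1/4}g)}L^w\av_n^k(B).
  \]
  Finally, $|\mathcal F_\ell|\ge L^{w-d}e^{-O(g)}/n$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:few}
  If $M$ is large enough, then at most $n^{-5}\av_n^k(B)$ permutations of type $(g,Q)$ are not splittable.
\end{lemma}

\begin{proof}
  Let $t=\lfloor\theta R\rfloor$, where $\theta>0$ is a small constant depending only on $B$. We treat small and large values of $\phi$ separately.

  \emph{Suppose that $\phi(\pi)\le t$.} By Lemma~\ref{lem:h} we have $E_0+R\le H$. So at least $R-t$ of the sites $2E+J$ with $E_0\le E<E_0+R$ hold no spare minimum. Add one at each of $t$ such sites. There are at least $\binom{R-t}{t}\ge(2\theta)^{-t}$ choices. The result determines $J$, and at most $2t$ of its sites $2E+J$ with $E\in[E_0,H]$ hold a spare minimum. The cost is therefore at most $4^t$. By \eqref{eq:energy}, we have created at most
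  \[
    t(2E_0+2R+2J+t)\le t(4h+3R)
  \]
  inversions.

  If $h\le R$, this is at most $7tR\le R^2$, and Lemma~\ref{lem:exchange} applies with $d=t$. If $h>R$, it is at most $7th$. In that case, use Lemmas~\ref{lem:h}(b) and~\ref{lem:box} to find $56t$ entries of $\pi$ in $[1,h]^2$ that have degrees between $h/4$ and $2h$ and lie in a box of side $O(t)$. The added minima enlarge the box by at most $t$, so deleting these entries costs $n^{O(1)}e^{O(t)}$. It destroys at least $7th$ and at most $56t(2h+t)\le gn$ inversions, and Lemma~\ref{lem:exchange} applies with $d=-55t$.

  Altogether, the number of permutations of type $(g,Q)$ with $\phi\le t$ is at most
  \begin{equation}\label{eq:poor}
    n^{O(1)}e^{O(M^{1/4}g)}e^{O(t)}\theta^t\av_n^k(B).
  \end{equation}
  The implied constants do not depend on $\theta$. We fix $\theta$ so small that $e^{O(t)}\theta^t\le e^{-t}$.

  \emph{Suppose that $t<\phi(\pi)<\frac65(\psi(\pi)+1)$.} Fix the values of $J$, $\phi$ and $\psi$, and put $s=\lfloor t/100\rfloor$. A \emph{merge} at $E\in[E_0,H]$ removes two spare minima from the site $E$ and adds one at the site $2E+J$. Perform $s$ merges in succession, always using the original value of $J$. Each merge lowers $\psi$ by at most one, so there are at least $(\psi-s)^s$ sequences of merges. At every stage, at most $\phi+s$ of the sites $2E+J$ with $E\in[E_0,H]$ hold a spare minimum, so the cost is at most $(\phi+s)^s$. For large $n$ we have $\phi+s\le1.3(\psi-s)$.

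  By \eqref{eq:energy}, the $i$-th merge creates exactly $i$ inversions. Thus Lemma~\ref{lem:exchange} applies with $d=-s$. Since $L>1.6$, the number of permutations in this case is at most
  \begin{equation}\label{eq:merge}
    n^{O(1)}e^{O(M^{1/4}g)}(1.3/1.6)^s\av_n^k(B).
  \end{equation}

  Both $t$ and $s$ are of order $\theta Mg$, and $g\ge\eta\log n$. Hence the sum of \eqref{eq:poor} and \eqref{eq:merge} is at most $n^{-5}\av_n^k(B)$ when $M$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exceptions}]
  Add the bounds of Lemmas~\ref{lem:regular} and~\ref{lem:many} to the bound of Lemma~\ref{lem:few}, summed over the $O(n)$ types.
\end{proof}

\section{Any number of inversions}\label{sec:all}

\begin{theorem}\label{thm:all}
  Let $b$ be sufficiently large. Suppose that $p$ begins with $12\cdots b$, has a component of length at least $b^4$, and satisfies $L(p)\le b^{10}$. Then there is an $n_0$ such that $\av_n^k(p)\le\av_{n+1}^k(p)$ for all $n\ge n_0$ and all $k$.
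\end{theorem}

In this section, implied constants are absolute, except in $n^{O(1)}$ and where marked with a subscript $p$. We always take $n$ large in terms of $p$.

The \emph{rank} of an entry is the length of the longest increasing subsequence ending in it. The entries of a given rank form a decreasing sequence, and those of rank one are the minima. For $1\le i<b$, let $p_{[i]}$ be the pattern obtained by deleting the first $i$ entries of $p$. Note that $\pi$ avoids $p$ if and only if the pattern $\sigma$ of its nonminima avoids $p_{[1]}$. The minima are thus restricted only by \eqref{eq:chain}. This freedom was used by B\'ona \cite{Bona} to compute Stanley--Wilf limits.

\subsection{Sparse minima}

Let $T$ be the sum of the levels of the $J$ minima of $\pi$. Call $\pi$ \emph{sparse} if $J\ge6$ and $T\ge C_0J^2$, where $C_0$ is a large absolute constant. Otherwise, call $\pi$ \emph{crowded}.

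\begin{lemma}\label{lem:sparse}
  For all $n$ and $k$, at most $\frac12\av_{n+1}^k(p)$ members of $\Av_n^k(p)$ are sparse.
\end{lemma}

\begin{proof}
  Fix $\sigma$, and regard the minima as a pair of multisets $\{x_i\}$ and $\{y_i\}$. Decreasing an element of either multiset, and then sorting again, preserves \eqref{eq:chain}.

  Let $\pi$ be sparse and put $\rho=T/J$, so that $E_0\le\rho\le N$. At least $\rho$ rim points have level at most $2\rho$. Choose one such point $(x,y)$ uniformly at random and add a minimum there. This creates $x+y+J\le3\rho$ inversions. Write this number, in a fixed way, as a sum of $40$ nonnegative integers $z\le\rho/10$. For each summand $z$ in turn, choose one of the $2J$ old elements that is currently at least $z$, with probability proportional to its size, and decrease it by $z$. The eligible elements always have total size at least $T-3\rho-2Jz\ge T/4$. The final permutation $\pi'$ lies in $\Av_{n+1}^k(p)$.

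  We bound the sum, over all sparse $\pi$, of the probability of reaching a given $\pi'$. Note that $\pi'$ determines $\sigma$, $J$ and $T$. Each decrease moves the place of $x$ or of $y$ in its sorted multiset by at most one. Hence $(x,y)=(x_i',y_j')$ for some $i$ and $j$ with $|i-j|\le40$, where the primes refer to $\pi'$. This leaves at most $81(J+1)$ possibilities for $(x,y)$, and each determines the summands $z$.

  Consider one decrease by $z$ with a given outcome. It turned $v+z$ into $v$, for some value $v$ in one of the two resulting multisets of old elements. If $v+z$ has multiplicity $\mu$ in that multiset, the step had probability at most $4(v+z)(\mu+1)/T$. Summing over $v$ and over both multisets gives at most $4(2T+2Jz)/T\le9$.

  The total probability received by $\pi'$ is therefore at most $81(J+1)9^{40}/\rho$. This is at most $\frac12$ when $C_0$ is large.
\end{proof}

By \eqref{eq:sets}, the set of minima of a crowded permutation with $J$ minima has at most
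\begin{equation}\label{eq:crowded}
  n^{O(1)}e^{O(J)}
\end{equation}
possibilities. We will delete these minima and replace them by something with more choices.

\subsection{Crowded minima}

\begin{lemma}\label{lem:prefix}
  Let $\pi\in\Av_n^k(p)$. Obtain $\tau$ by deleting $j$ entries, including all entries of $i\ge1$ chosen ranks below $b$. Suppose that the deleted entries take part in $X$ inversions and $Y$ noninversions, so that $X+Y=\binom j2+j(n-j)$. A \emph{completion} of $\tau$ is a member of $\Av_n^k(p)$ whose last $n-j$ entries have pattern $\tau$.
  \begin{enumerate}[(a)]
    \item If $\xi\in S_j$ avoids $\id_{i+1}$ and $0\le X-\inv(\xi)\le j(n-j)$, then some completion begins with the pattern $\xi$.
    \item If $X-\binom j2$ and $Y$ are both at least $U\ge j^2$, then there are at least $(U/j^2)^{\lfloor j/2\rfloor}$ completions.
  \end{enumerate}
\end{lemma}

\begin{proof}
  An increasing subsequence of $\tau$ of length $b-i$ ends in an entry that has rank at least $b$ in $\pi$. Hence $\tau$ avoids $p_{[i]}$. Place $j$ new entries with pattern $\xi$ in front of $\tau$, with arbitrary values. In an occurrence of $p$, the $(i+1)$-st entry could not be new, so $\tau$ would contain $p_{[i]}$. The result thus avoids $p$. The choices of values correspond to the partitions $\lambda$ in a $j\times(n-j)$ box, and the number of inversions is $\inv(\tau)+\inv(\xi)+|\lambda|$. This proves (a).

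  For (b), take $\xi$ decreasing. Start from the partition of $X-\binom j2$ into $j$ parts that are as equal as possible. Choose integers $U/j\ge s_1>\dots>s_{\lfloor j/2\rfloor}\ge0$. Add $s_l$ to the $l$-th part and subtract it from the $l$-th part from the end. This gives $\binom{\lfloor U/j\rfloor+1}{\lfloor j/2\rfloor}$ distinct partitions in the box.
\end{proof}

\begin{proposition}\label{prop:middle}
  Fix $c,\eps>0$. If $cn^2\le k\le(\frac12-\eps)n^2$, then the proportion of crowded permutations in $\Av_n^k(p)$ tends to zero as $n\to\infty$, uniformly in $k$.
\end{proposition}

\begin{proof}
  Constants that depend on $p$ may here also depend on $c$ and $\eps$. Put $D=\lceil\max_a\sqrt{S_a}\,\rceil\le n$. By \eqref{eq:DG} and \eqref{eq:gamma}, we have $k\le\sum_a2m_a\le2nD$, so $D\ge cn/2$. We fix $D$ and $J$, and show that each of the cases below accounts for a superpolynomially small proportion of $\Av_n^k(p)$. We use large absolute constants $A$ and $K$, and take $b$ large in terms of them.

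  \emph{Case 1: $n>A^2D$, and $\pi^{\le AD}$ avoids $\id_b$.} Write $p=P\oplus q\oplus P'$, where $q$ is a component of length at least $b^4$. Put $a=AD$. Let $a'$ be the largest cut such that the square $\alpha$ between $a$ and $a'$ avoids $P$, and put $a''=\min(a'+1,n)$. Then $\pi^{>a''}$ avoids $q\oplus P'$. Hence
  \[
    \tau=\alpha\oplus\beta\oplus\pi^{>a''}
  \]
  avoids $p$ for every $\beta$ whose components are shorter than $b^4$. There are at least $b^{3(A-20)D}$ such $\beta$ of length $(A-20)D$.

  We check that $\tau$ is repairable. Its length is at most $n-20D$. We have destroyed at most $(AD)^2+(6D+1)n\le10Dn$ inversions. We have also destroyed $\Omega_p(n^2)$ of them, since $\pi^{\le a}$ has a decreasing subsequence of length at least $D/b$. Meanwhile $\inv(\beta)\le b^4n$. So $0\le k-\inv(\tau)\le10Dn$, as required.

  By Lemma~\ref{lem:cut}, the entries crossing $a$, $a'$ and $a''$ cost $b^{O(D)}$. The pattern of $\pi^{\le a}$ costs at most $b^{2AD}$, as it is a union of fewer than $b$ decreasing sequences. Since $k\le2n^2/A^2$, Lemma~\ref{lem:repair} applies. It bounds the proportion of permutations in this case by $n^{O(1)}b^{-(A-O(1))D}$.

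  In the remaining cases, $\pi$ is crowded and Case 1 does not apply. We delete all minima, at the cost \eqref{eq:crowded}, together with some other entries, and count completions.

  \emph{Case 2: $J\le n^{1/4}$.} At least $cn$ entries have degree at least $cn$. By Lemma~\ref{lem:box}, we can delete $u=\lceil n^{1/4}\rceil$ of them at cost $e^{O_p(u)}$. Then $u\le j\le2u$ and $X-\binom j2\ge n/2$. Every nonminimum forms a noninversion with a minimum, so also $Y\ge n/2$. Lemma~\ref{lem:prefix}(b) gives $n^{\Omega(u)}$ completions, against a total cost of $e^{O_p(u)}$.

  \emph{Case 3: $n^{1/4}<J\le D(\log b)^2/b$.} Take a cut $a$ that maximizes $S_a$. At most $\sqrt2D$ entries cross it, so those of displacement at least $D/4$ have total displacement at least $D^2/2$. Delete $u=\lceil8KJ^2/D\rceil\le J$ of them, or all of them if there are fewer. Then $J\le j\le2J$ and $X\ge KJ^2$. The minima have total degree at most $(C_0+1)J^2$, so $Y\ge J(n-1)-(C_0+1)J^2\ge KJ^2$. Lemma~\ref{lem:prefix}(b) gives at least $(K/5)^{\lfloor J/2\rfloor}$ completions.

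  By \eqref{eq:sets}, the logarithm of the cost of the crossing entries is
  \[
    O\bigl(u\log(D/u)+u\log b+\log n\bigr)=J\cdot O\left(\frac{KJ}{D}\log\frac{bD}{J}\right)+O_p(\log n).
  \]
  This is at most $J$ when $b$ is large. The total cost is thus $e^{O(J)}$, with a constant independent of $K$, and a large $K$ settles this case.

  \emph{Case 4: $J>D(\log b)^2/b$.} Since Case 1 does not apply, every entry of rank below $b$ has its position or its value at most $A^2D$. Among the ranks $2,\dots,b-1$, choose the $K$ with the fewest entries, and delete these entries. Each chosen rank has $O(D/b)$ entries. Their positions and values sum to $O(D^2)$, because the entries outside $[1,A^2D]^2$ cross the cut $A^2D$. By \eqref{eq:sets}, the deletion costs $b^{O(KD/b)}\le e^J$.

  Delete also the $\lceil2K/\eps\rceil$ entries of least degree, at polynomial cost. An average entry lies in at least $\eps n$ noninversions, so this ensures $Y\ge Kn$. We now have $J\le j\le\frac54J$ and $X\ge\binom J2$. Moreover, $n-J=\Omega_p(n)$ by the upper bound on $k$, and the chosen ranks hold at most half of the nonminima. So $n-j>K$.

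  Let $s\ge0$ be least such that $I=\binom j2-s(j-s)$ is at most $X$. Then $s\le j/2$. Consider the patterns $\xi=\xi'\oplus\id_s^{\rev}$ of length $j$, where $\xi'$ is a skew sum of permutations of length at most $K$. There are at least $K!^{\lfloor J/(2K)\rfloor}$ of them. They avoid $\id_{K+2}$ and satisfy $I-Kj\le\inv(\xi)\le I$. If $s=0$, then $X-\inv(\xi)\le j(n-j)$ because $Y\ge Kj$. If $s>0$, then $X-\inv(\xi)\le(K+1)j\le j(n-j)$ by the minimality of $s$. Lemma~\ref{lem:prefix}(a), with $i=K+1$, gives a completion for each $\xi$. Once more the cost is $e^{O(J)}$, with a constant independent of $K$, and a large $K$ finishes the proof.
\end{proof}

\subsection{Few noninversions}

It remains to treat the values of $k$ close to $\binom n2$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
  Let $L_1=L(p_{[1]})$. Placing a decreasing sequence in front of a $p_{[1]}$-avoider gives $\av_n(p)\ge\binom nj\av_{n-j}(p_{[1]})$ for every $j$, so $L(p)\ge L_1+1$. Iterating the same argument shows that $L_1\ge b-2$. Summing \eqref{eq:crowded} against $L_1^{n-J}$, we find that there are at most $n^{O(1)}L_1^n$ crowded $p$-avoiders of length $n$. With Lemma~\ref{lem:sparse}, this gives
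  \begin{equation}\label{eq:half}
    \av_n^k(p)\le\tfrac12\av_{n+1}^k(p)+n^{O(1)}L_1^n.
  \end{equation}
  Fix $L_1<L_2<L_3<L(p)$ and an integer $\ell\ge2$ with $\av_\ell(p)\ge L_3^\ell$. Call the $p$-avoiders of length $\ell$ \emph{blocks}. Choose $\eps>0$ such that $L_3^{1-3\sqrt\eps}\ge L_2$.

  For $k\le cn^2$, use Theorem~\ref{thm:low}. For $cn^2\le k\le(\frac12-\eps)n^2$, use Lemma~\ref{lem:sparse} and Proposition~\ref{prop:middle}. We may therefore assume that $\nu=\binom n2-k$ satisfies $0\le\nu\le\eps n^2$. The members of $\Av_{n+1}^k(p)$ then have $\nu+n$ noninversions.

  The class $\Av(p)$ is closed under skew sums, and noninversions are additive over them. It also contains $\Av(132)$, whose members are the permutations with weakly decreasing inversion tables. So for all $s$ and $0\le y\le\binom s2$, it has a member of length $s$ with $y$ noninversions. We use one such \emph{filler} as the last skew summand, to make the number of noninversions exact.

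  If $\nu\ge\ell n$, take skew sums of blocks and a filler of length $2\sqrt\eps\,n+O_p(1)$. This shows that $\av_{n+1}^k(p)\ge L_2^n$, and \eqref{eq:half} gives the result.

  If $\nu<\ell n$, apply Lemma~\ref{lem:cut} to the reverses of the members of $\Av_n^k(p)$, at cuts dividing $[0,n]$ into $\ell$ nearly equal parts. These reverses have $\nu$ inversions, so
  \[
    \av_n^k(p)\le e^{O_p(\sqrt n)}A_1\cdots A_\ell.
  \]
  Here $A_i$ counts the $p$-avoiders with some length $n_i=n/\ell+O_p(\sqrt n)$ and some number $\nu_i$ of noninversions, and $\sum_i\nu_i\le\nu$. Say that $A_1$ is the smallest factor. Form the skew sum of permutations counted by $A_2,\dots,A_\ell$, blocks of total length $n/\ell+O_p(\sqrt n)$, and a filler of length $O_p(\sqrt n)$. The blocks have at most $n$ noninversions, so we can arrange for length $n+1$ and $\nu+n$ noninversions. Hence
  \[
    \av_{n+1}^k(p)\ge e^{-O_p(\sqrt n)}L_3^{n/\ell}A_2\cdots A_\ell.
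  \]
  If $A_1\le L_2^{n/\ell}$, this is at least $\av_n^k(p)$. Otherwise it is at least $e^{-O_p(\sqrt n)}L_2^n$, and \eqref{eq:half} gives the result.
\end{proof}

\section{A pair of length-four patterns}\label{sec:pair}

For the following pair, \eqref{eq:mono} was proved in \cite{CLUV} when $k\le2n-7$.

\begin{theorem}\label{thm:pair}
  The collection $\{1324,1342\}$ is inversion monotone.
\end{theorem}

\begin{proof}
  Taking the inverse of the reverse-complement preserves the number of inversions, so we may work with $\{1324,2314\}$ instead. We use the generating tree of this class, which is one of the Schr\"oder classes \cite{Kremer}. Build a permutation by inserting $1,2,\dots,n$ in turn, and let $c_i\in\{0,\dots,i-1\}$ be the number of entries to the right of $i$ when it is inserted. The number of inversions is $\sum_ic_i$. Call $i$ \emph{full} if $c_i=i-1$.

  Inserting a new maximum creates $1324$ or $2314$ exactly when the entries before it contain $132$ or $231$. Let $s$ be the number of entries that follow the longest prefix avoiding these two patterns. The insertion of $i$ is allowed if and only if $c_i\ge s$. A full insertion leaves $s$ unchanged, and any other insertion makes $s=c_i$. So the class corresponds to the sequences in which the $c_i$ with $i$ not full are weakly increasing.

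  Let $n\ge1$, let $i_1<\dots<i_j$ be the indices that are not full, and put $i_{j+1}=n+1$. Keep the full indices as they are, and write $0,c_{i_1},\dots,c_{i_j}$ in the places $i_1,\dots,i_{j+1}$. None of these places becomes full, since $i_1\ge2$. We obtain a valid sequence of length $n+1$ with the same sum, and the map is clearly injective.
\end{proof}

\section{Conclusions and open problems}\label{sec:end}

\paragraph{Non-Fibonacci patterns}

Our results fall short of the full Conjecture~\ref{conj} for every nontrivial pattern. Theorem~\ref{thm:low} restricts $k$, and Theorem~\ref{thm:all} leaves finitely many lengths, far too many to check by computer. The proof of the latter also relies on a long initial identity, which short patterns do not have.

\begin{problem}
  Prove \eqref{eq:mono} for all $k$ and all large $n$ when $p=13425$ or $p=14325$.
\end{problem}

Lemma~\ref{lem:exchange} trades entries at the growth rate of a component of $p$. This suggests a sharper form of Theorem~\ref{thm:low}.

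\begin{problem}
  Let $p$ be non-Fibonacci, and suppose that $k/n\to\infty$ and $k/n^2\to0$. Does $\av_{n+1}^k(p)/\av_n^k(p)$ tend to the largest Stanley--Wilf limit of a component of $p$?
\end{problem}

\paragraph{Fibonacci patterns}

We prove nothing about the single pattern $1324$, or about any other Fibonacci pattern. Such a pattern has no live intervals. An entry moved to the middle of the permutation then gains nothing, and the estimate \eqref{eq:merge} has no counterpart. The same two families of patterns already behave differently when $k$ is fixed \cite[Section~4]{CJS}.

\begin{problem}
  For which Fibonacci patterns does the conclusion of Theorem~\ref{thm:low} hold?
\end{problem}

\begin{thebibliography}{CLUV26}

\bibitem[Arr99]{Arratia}
R.~Arratia. ``On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern''. \emph{Electron. J. Comb.} 6 (1999), N1.

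\bibitem[AM14]{AM}
M.~Atapour and N.~Madras. ``Large deviations and ratio limit theorems for pattern-avoiding permutations''. \emph{Comb. Probab. Comput.} 23 (2014), 161--200.

\bibitem[B\'on05]{Bona}
M.~B\'ona. ``The limit of a Stanley--Wilf sequence is not always rational, and layered patterns beat monotone patterns''. \emph{J. Comb. Theory Ser. A} 110 (2005), 223--235.

\bibitem[CJS12]{CJS}
A.~Claesson, V.~Jel\'inek and E.~Steingr\'imsson. ``Upper bounds for the Stanley--Wilf limit of 1324 and other layered patterns''. \emph{J. Comb. Theory Ser. A} 119 (2012), 1680--1691.

\bibitem[CLUV26]{CLUV}
A.~Claesson, S.~Linusson, H.~Ulfarsson and E.~Verkama. ``Inversion monotonicity in subclasses of the 1324-avoiders''. arXiv:2604.01143 (2026).

\bibitem[DG77]{DG}
P.~Diaconis and R.~L.~Graham. ``Spearman's footrule as a measure of disarray''. \emph{J. R. Stat. Soc. Ser. B} 39 (1977), 262--268.

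\bibitem[Kes63]{Kesten}
H.~Kesten. ``On the number of self-avoiding walks''. \emph{J. Math. Phys.} 4 (1963), 960--969.

\bibitem[Kre00]{Kremer}
D.~Kremer. ``Permutations with forbidden subsequences and a generalized Schr\"oder number''. \emph{Discrete Math.} 218 (2000), 121--130.

\bibitem[LV25]{LV}
S.~Linusson and E.~Verkama. ``Enumerating 1324-avoiders with few inversions''. \emph{Electron. J. Comb.} 32.3 (2025), P3.44.

\bibitem[MT04]{MT}
A.~Marcus and G.~Tardos. ``Excluded permutation matrices and the Stanley--Wilf conjecture''. \emph{J. Comb. Theory Ser. A} 107 (2004), 153--160.

\bibitem[Men26]{Meng}
L.~Meng. ``Residual structure and growing inversion-monotonicity regions for 1324-avoiding permutations''. arXiv:2609.06717 (2026).

\end{thebibliography}

\end{document}
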